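\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Katz--Pavlovi\'c theorem]{A short proof of the Katz--Pavlovi\'c theorem for Navier--Stokes equations with hyper-dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Pavlovi\'c showed that for the Navier--Stokes equations with dissipation $(-\Delta)^\alpha$, $1<\alpha<\frac54$, the points at which a smooth solution first blows up form a set of Hausdorff dimension at most $5-4\alpha$. We give a short proof, which shows moreover that this set has $(5-4\alpha)$-dimensional measure zero. It rests on the global energy identity, Duhamel's formula and Vitali's covering lemma.
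\end{abstract}

\maketitle

\section{Introduction}

Consider a divergence free velocity field $u$ on $\R^3$ which evolves by
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=-(-\Delta)^\alpha u
\end{equation}
from divergence free data
\begin{equation}\label{init}
u(\cdot,0)=u_0\in C_c^\infty(\R^3).
\end{equation}
As usual, the classical solution is the one which belongs to $C([0,T);H^m)$ for every $m$, with $T$ maximal. Writing $\Lambda=(-\Delta)^{1/2}$, we have for $t<T$ the energy identity
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\Lambda^\alpha u(t')\|_{L^2}^2\,dt'=\|u_0\|_{L^2}^2 .
\end{equation}
If $T$ is finite, it is called the time of first breakdown. We then call a point \emph{regular} if it has a neighbourhood $V$ such that each $\nabla^m u$, $m\ge0$, is bounded on $V\times[0,T)$. The remaining points form the \emph{singular set} $S$.

For $\alpha=1$, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singularities of a suitable weak solution have one-dimensional parabolic measure zero. For $\alpha\ge\frac54$ there is no breakdown, by a theorem of Lions \cite{Lions}. Katz and Pavlovi\'c \cite{KP} connected these facts by proving that $\dim S\le 5-4\alpha$ in the range between them. Our purpose is to give a short proof of their theorem, in the following sharper form.

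\begin{theorem}\label{main}
Let $1<\alpha<\frac54$, and let $T$ be the time of first breakdown for \eqref{NS}, \eqref{init}. Then $\mathcal H^{5-4\alpha}(S)=0$. In particular, the Hausdorff dimension of $S$ is at most $5-4\alpha$.
\end{theorem}

Two approaches to this result are in the literature. That of \cite{KP} follows the energy of wave packets localized in both space and frequency, using paraproducts and pseudodifferential calculus. It was corrected in places and extended to Leray--Hopf solutions by O\.za\'nski \cite{Oz}, and carried over to other nonlinearities and dimensions by Coiculescu \cite{Co}. The second approach is due to Colombo, De Lellis and Massaccesi \cite{CDM}, who obtain a local energy inequality from an extension problem in $\R^4_+$ and then prove decay of an excess by compactness. Their theorem concerns the space-time singular set of suitable weak solutions, and it already gives the vanishing of the measure in Theorem \ref{main}. Thus only the proof is new here. It involves no wave packets, no local energy inequality and no estimate on the pressure.

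The idea is to estimate $u(x,t)$ pointwise. Scaling suggests that a velocity much smaller than $r^{1-2\alpha}$ is harmless at length $r$, so we cut the Duhamel integral at distance about $r$ from $x$. The near part is quadratic in the supremum of $|u|$, and improves a small bound of this kind. The far part needs no pointwise information. It is small as soon as there is one \emph{good} point within distance $r$ of $x$, meaning a point around which little energy is dissipated at every scale. To close the estimate we need a choice $r=d(x)$ which is Lipschitz in $x$ and small enough for the data. Since $5-4\alpha<1$, the bad points lie in an open set with only finitely many large components. The distance to those components, truncated, is such a choice.

The overall plan comes from \cite{KP}: one measures badness by dissipation integrated in time, uses $5-4\alpha<1$ to find a barrier avoiding the bad set, and propagates a bound behind the barrier. The tools with which we carry it out are classical. Pointwise majorization of the Duhamel integral goes back to Oseen and Leray \cite{Leray}, and O'Leary \cite{OL} and Kukavica \cite{Ku} combined kernel estimates with Morrey bounds in local regularity theory for $\alpha=1$. Proposition \ref{critical} is a one-point version of a standard Morrey estimate for Riesz potentials; compare Adams \cite{Adams}. Suprema weighted by the distance to the boundary are familiar from interior elliptic estimates \cite{GT}. The merging of overlapping balls is familiar from Cartan's lemma and from the vortex ball construction \cite{Sandier}.

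Section 2 collects what we need from Duhamel's formula. Section 3 defines good points and bounds the far part. Section 4 constructs the function $d$, and Section 5 proves the barrier estimate and the theorem.

\medskip
\noindent{\bf Remark on constants and notation.}
From now on $1<\alpha<\frac54$, $T<\infty$, and
\[
s=5-4\alpha\in(0,1).
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$, and we indicate any further dependence by a subscript. In particular, implied constants never depend on the parameters $\epsilon$, $\tau$, $R$ introduced below. The ball $B(x,r)$ is open.

\section{Preliminaries}

In this section we write the equation in integral form and reduce regularity to boundedness.

Let $\mathbb P$ be the projection onto divergence free fields, and let $K_t$ be the convolution kernel of $e^{-t\Lambda^{2\alpha}}\mathbb P\operatorname{div}$. Its components have the symbols
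\[
i\xi_k\Big(\delta_{jl}-\frac{\xi_j\xi_l}{|\xi|^2}\Big)e^{-t|\xi|^{2\alpha}} .
\]
Applying $\mathbb P$ to \eqref{NS}, we obtain for $0\le\tau\le t<T$
\begin{equation}\label{duhamel}
u(t)=e^{-(t-\tau)\Lambda^{2\alpha}}u(\tau)-\int_\tau^t K_{t-t'}*(u\otimes u)(t')\,dt' .
\end{equation}
This holds in every $H^m$, so it may be differentiated in $x$ and evaluated pointwise. For the first term, Fourier inversion and Cauchy--Schwarz give
\begin{equation}\label{linear}
\|\nabla^m e^{-t\Lambda^{2\alpha}}f\|_{L^\infty}\lesssim_m\big\||\xi|^m\hat f\big\|_{L^1}\lesssim_m\|f\|_{H^{m+2}} .
\end{equation}
For the second we use a well known kernel bound.

\begin{lemma}\label{kernel}
For $m\ge0$ and $t>0$, we have $|\nabla^mK_t(x)|\lesssim_m\big(|x|+t^{1/(2\alpha)}\big)^{-4-m}$.
\end{lemma}

\begin{proof}
Since $K_t(x)=t^{-4/(2\alpha)}K_1(t^{-1/(2\alpha)}x)$, we may take $t=1$. Let $a$ be the symbol of a component of $\nabla^mK_1$. It is integrable, so $\nabla^mK_1$ is bounded. It also satisfies $|\partial^\gamma a(\xi)|\lesssim_{m,\gamma}|\xi|^{m+1-|\gamma|}$ for $\xi\neq0$. Use a smooth dyadic partition of unity to write $a=\sum_{j\in\mathbb Z}a_j$, with $a_j$ supported where $|\xi|\sim2^j$. Integrating by parts either not at all or $m+5$ times, we get
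\[
|\check a_j(x)|\lesssim_m2^{j(m+4)}\min\big(1,(2^j|x|)^{-m-5}\big).
\]
The sum over $j$ is $\lesssim_m|x|^{-m-4}$.
\end{proof}

\begin{lemma}\label{smooth}
If $V$ is open and $u$ is bounded on $V\times[0,T)$, then every point of $V$ is regular.
\end{lemma}

\begin{proof}
Suppose inductively that the derivatives of $u$ of order at most $m$ are bounded on $W\times[0,T)$ for every compact $W\subset V$. Fix such a $W$, and take a cutoff $\chi\in C_c^\infty(V;[0,1])$ which equals $1$ within some distance $\delta>0$ of $W$. For $\sigma>0$ we have
\[
\nabla^{m+1}K_\sigma*(u\otimes u)=\nabla K_\sigma*\nabla^m(\chi\,u\otimes u)+\nabla^{m+1}K_\sigma*\big((1-\chi)\,u\otimes u\big).
\]
By the inductive hypothesis and Lemma \ref{kernel}, the first term is at most a constant, uniform in time, times $\|\nabla K_\sigma\|_{L^1}\lesssim\sigma^{-1/\alpha}$. On $W$ the second term is $\lesssim_m\delta^{-5-m}\|u_0\|_{L^2}^2$, by Lemma \ref{kernel} and \eqref{energy}. As $\alpha>1$, both bounds are integrable over $0<\sigma<T$. Now \eqref{duhamel} with $\tau=0$ and \eqref{linear} show that $\nabla^{m+1}u$ is bounded on $W\times[0,T)$.
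\end{proof}

\section{Dissipation and good points}

In this section we show that small dissipation around a point gives a scale invariant bound on the time integral of $|u|^2$.

Fix $\epsilon>0$ and $\tau\in[0,T)$. Define a measure on $\R^3$, finite by \eqref{energy}, by
\[
\mu(A)=\int_\tau^T\!\!\int_A|\Lambda^\alpha u|^2\,dy\,dt .
\]
We call a point $z$ {\bf good} if
\[
\mu(B(z,r))\le\epsilon r^s\qquad\text{for all }r>0,
\]
and {\bf bad} otherwise.

\begin{proposition}\label{critical}
If $z$ is good, then for all $r>0$,
\[
\int_\tau^T\!\!\int_{B(z,r)}|u|^2\,dy\,dt\lesssim\epsilon\,r^{5-2\alpha}.
\]
\end{proposition}

\begin{proof}
Let $f=|\Lambda^\alpha u|$, and let $f_\rho(y,t)$ be the average of $f(\cdot,t)$ over $B(y,\rho)$. The operator $\Lambda^{-\alpha}$ is convolution with a multiple of $|y|^{\alpha-3}=(3-\alpha)\int_{|y|}^\infty\rho^{\alpha-4}\,d\rho$; see \cite[Chapter V, \S1]{Stein}. Hence
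\[
|u|\lesssim\int_0^\infty\rho^{\alpha-1}f_\rho\,d\rho .
\]
By Cauchy--Schwarz and Fubini,
\[
\int_\tau^T\!\!\int_{B(z,r)}f_\rho^2\,dy\,dt
\le\int\frac{|B(z,r)\cap B(w,\rho)|}{|B(w,\rho)|}\,d\mu(w)
\le\min\Big(1,\frac{r^3}{\rho^3}\Big)\,\mu(B(z,r+\rho)).
\]
Since $z$ is good, the right side is $\lesssim\epsilon r^{5-4\alpha}$ for $\rho\le r$, and $\lesssim\epsilon r^3\rho^{2-4\alpha}$ for $\rho\ge r$. Minkowski's inequality now gives
\[
\|u\|_{L^2(B(z,r)\times(\tau,T))}
\lesssim\epsilon^{\frac12}r^{\frac52-2\alpha}\int_0^r\rho^{\alpha-1}\,d\rho
+\epsilon^{\frac12}r^{\frac32}\int_r^\infty\rho^{-\alpha}\,d\rho
\lesssim\epsilon^{\frac12}r^{\frac52-\alpha}.
\]
The last integral converges because $\alpha>1$.
\end{proof}

\begin{corollary}\label{far}
If $r>0$ and there is a good point $z$ with $|x-z|\le r$, then
\[
\int_\tau^T\!\!\int_{|x-y|\ge r/2}\frac{|u(y,t)|^2}{|x-y|^4}\,dy\,dt\lesssim\epsilon\,r^{1-2\alpha}.
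\]
\end{corollary}

\begin{proof}
For $k\ge0$, the shell $2^{k-1}r\le|x-y|<2^kr$ lies in $B(z,2^{k+1}r)$, so it contributes $\lesssim\epsilon(2^kr)^{1-2\alpha}$. Sum over $k$.
\end{proof}

\section{Hausdorff measure and combinatorics}

In this section we construct a small set $F$ such that every point outside it is at least as close to a good point as it is to $F$.

Recall that
\[
\mathcal H^s(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_k(\diam A_k)^s:\ A\subset\bigcup_kA_k,\ \diam A_k\le\delta\Big\}.
\]
Thus $\mathcal H^s(A)=0$ if $A$ has covers for which the sum is arbitrarily small, since a small sum forces small diameters. In that case $A$ has Hausdorff dimension at most $s$.

We use Vitali's lemma in the following form \cite[Theorem 1.2]{He}. Any family of balls in $\R^3$ with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the whole family.

\begin{proposition}\label{cover}
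For every $R>0$ there is a finite, possibly empty, union $F=F_1\cup\dots\cup F_n$ of compact sets such that
\begin{equation}\label{small}
\sum_{k=1}^n(\diam F_k)^s\le\frac{10}{\epsilon}\,\mu(\R^3),
\end{equation}
and such that every $x\notin F$ has a good point $z$ with $|x-z|\le d(x)$, where
\[
d(x)=\min\big(R,\dist(x,F)\big).
\]
(If $F$ is empty, then $d\equiv R$.)
\end{proposition}

\begin{proof}
Each bad point is the centre of a ball $B$ of some radius $r$ with $\epsilon r^s<\mu(B)$. These radii are bounded, as $\mu$ is finite. By Vitali's lemma there are disjoint such balls $B_i$, of radii $r_i$, for which the open set $E=\bigcup_i5B_i$ contains every bad point. Disjointness gives $\sum_ir_i^s\le\mu(\R^3)/\epsilon$.

Let $U$ be a connected component of $E$. It is the union of the balls $5B_i$ which it contains. By connectedness, any two of its points are joined by a finite chain of distinct such balls, each meeting the next. So $\diam U\le\sum_{5B_i\subset U}10r_i$. Since $s<1$, the function $r\mapsto r^s$ is subadditive, and therefore
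\[
\sum_U(\diam U)^s\le\sum_i(10r_i)^s\le\frac{10}{\epsilon}\,\mu(\R^3).
\]
In particular, all components are bounded, and only finitely many have diameter greater than $R$. Let $F_1,\dots,F_n$ be the closures of these. Then \eqref{small} holds.

Now let $x\notin F$, and let $D$ be the closed ball of radius $d(x)$ about $x$. By the definition of $d$, either $D$ has diameter $2R$ or $D$ meets $F$. Suppose $D$ contained no good point. Then it would lie in $E$, and hence in a single component $U$. As $x\in U\setminus F$, this is not one of the components we selected, so $\diam U\le R$. Being open and disjoint from the selected components, $U$ is also disjoint from their closures, so it misses $F$. This rules out both alternatives for $D$.
\end{proof}

\section{Barrier estimate}

In this section we bound $u$ away from $F$, uniformly up to time $T$.

\begin{proposition}\label{barrier}
There is an $\epsilon>0$, depending only on $\alpha$, with the following property. Let $\tau\in[0,T)$, let $R>0$ be so small that $R^{2\alpha-1}\|u(\tau)\|_{H^2}\le\epsilon$, and let $F$ and $d$ be given by Proposition \ref{cover}. Then
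\[
|u(x,t)|\le d(x)^{1-2\alpha}\qquad\text{for all }x\notin F,\ \tau\le t<T .
\]
\end{proposition}

\begin{proof}
Leave $\epsilon$ free for the moment, and set
\[
N(t)=\sup_{\tau\le t'\le t}\ \sup_{x\in\R^3}\ d(x)^{2\alpha-1}|u(x,t')| .
\]
Since $0\le d\le R$ and $u\in C([0,T);L^\infty)$, the function $N$ is finite, continuous and nondecreasing on $[\tau,T)$. Also $N(\tau)\lesssim\epsilon$, by \eqref{linear} and the choice of $R$.

Fix $x\notin F$ and $t\in[\tau,T)$, and put $r=d(x)$. By \eqref{duhamel}, \eqref{linear} and Lemma \ref{kernel},
\[
|u(x,t)|\lesssim\|u(\tau)\|_{H^2}+\int_\tau^t\!\!\int_{\R^3}\frac{|u(y,t')|^2}{\big(|x-y|+(t-t')^{1/(2\alpha)}\big)^4}\,dy\,dt' .
\]
The first term is at most $\epsilon R^{1-2\alpha}\le\epsilon r^{1-2\alpha}$. There is a good point within distance $r$ of $x$, so by Corollary \ref{far} the region $|x-y|\ge r/2$ contributes $\lesssim\epsilon r^{1-2\alpha}$ to the integral.

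In the region $|x-y|<r/2$ we have $d(y)\ge r/2$, because $d$ is $1$-Lipschitz. So there $|u(y,t')|\lesssim N(t)\,r^{1-2\alpha}$. Moreover, substituting $\sigma=|w|^{2\alpha}\sigma'$ and using $\frac12<\alpha<2$,
\[
\int_{|w|<r/2}\int_0^\infty\frac{d\sigma\,dw}{\big(|w|+\sigma^{1/(2\alpha)}\big)^4}
\lesssim\int_{|w|<r/2}|w|^{2\alpha-4}\,dw\lesssim r^{2\alpha-1}.
\]
Hence this region contributes $\lesssim N(t)^2r^{1-2\alpha}$.

Altogether, $d(x)^{2\alpha-1}|u(x,t)|\lesssim\epsilon+N(t)^2$, and this is trivially true for $x\in F$ as well. Taking suprema, we find a $C\ge1$, depending only on $\alpha$, such that
\[
N(\tau)\le C\epsilon,\qquad N(t)\le C\big(\epsilon+N(t)^2\big)\quad\text{for }\tau\le t<T .
\]
Choose $\epsilon=1/(8C^2)$. Then $N(\tau)<1/(2C)$. If $N(t)$ were ever equal to $1/(2C)$, the second inequality would give $N(t)\le3/(8C)$, which is absurd. By continuity, $N(t)<1/(2C)<1$ for all $t\in[\tau,T)$.
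\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix the $\epsilon$ of Proposition \ref{barrier}. Given $\tau<T$, choose $R$ and $F$ as in that proposition. The solution is bounded on $\R^3\times[0,\tau]$. By the barrier estimate, it is also bounded on $\{d>\delta\}\times[\tau,T)$ for each $\delta>0$. Lemma \ref{smooth} therefore gives $S\subset F$. By \eqref{small}, the set $S$ is covered by sets $F_k$ with
\[
\sum_k(\diam F_k)^{5-4\alpha}\le\frac{10}{\epsilon}\int_\tau^T\|\Lambda^\alpha u(t)\|_{L^2}^2\,dt .
\]
Neither $S$ nor $\epsilon$ depends on $\tau$, and by \eqref{energy} the right side tends to $0$ as $\tau\to T$. Hence $\mathcal H^{5-4\alpha}(S)=0$.
\end{proof}

\end{document}
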